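\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem*{standing}{Standing Assumption}
\newtheorem*{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sS}{\mathcal{S}}

\begin{document}
\title[Ruelle groupoids and solenoids]
{Rigidity of Ruelle groupoids and orbit equivalence\\
of one-dimensional generalized solenoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two infinite irreducible Smale spaces, of any dimension, are flow equivalent if and only if their stable Ruelle algebras are isomorphic by a map preserving the natural Cartan subalgebras. We then classify the underlying equivalence relations for Williams' one-dimensional solenoids. Up to homeomorphism there are exactly two of them, and they are distinguished by orientability.
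\end{abstract}

\maketitle

\section{Introduction}

Ruelle and Putnam attached $C^*$-algebras to Smale spaces in order to obtain invariants of hyperbolic dynamics (\cite{ru,pu1,pusp}). The stable Ruelle algebra is built in three stages. On an unstable set one takes the relation $E$ in which two points are equivalent when an iterate of one is forward asymptotic to the other. This relation is covered by an \'etale groupoid $G$, and the algebra is $C^*(G)$. For a shift of finite type the result is a stabilized Cuntz--Krieger algebra. Yi computed its $K$-groups for orientable one-dimensional generalized solenoids, and found them to be those of the Cuntz--Krieger algebra of the adjacency matrix with one extra summand $\Z$ in each degree (\cite{yi}).

This paper asks how much of the dynamics survives at each stage. For the algebra alone, the Kirchberg--Phillips theorem says that only the $K$-groups survive. For the groupoid of an irreducible shift of finite type, Matsumoto and Matui proved that exactly the flow equivalence class survives (\cite{mm}; see also \cite{ceor}). The model for a classification of bare equivalence relations is the theorem of Giordano, Putnam and Skau on minimal Cantor systems (\cite{gps}). The last two results concern totally disconnected spaces.

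We answer the question for the groupoid of every infinite irreducible Smale space. \emph{The Ruelle groupoid, or equivalently the Ruelle algebra with its Cartan subalgebra, is a complete invariant of flow equivalence} (theorem \ref{rigid}). Among connected Smale spaces with no nonzero invariant class in the first cohomology, it is a complete invariant of topological conjugacy.

We also answer the question for the relation of every one-dimensional solenoid. \emph{Two such solenoids have homeomorphic Ruelle relations if and only if both are orientable or both are non-orientable} (theorem \ref{dye}). Entropy, dimension groups and Yi's $K$-groups are all lost. For example, there is a homeomorphism of the line which carries the orbits of the group generated by $x+1$ and $2x$ onto the orbits of the group generated by $x+1$ and $3x$. The analogous assertion in the plane is false.

The work closest to theorem \ref{rigid} is Nekrashevych's duality theory (\cite{n1}). It recovers a Smale quasi-flow, up to equivalence of groupoids, from its Ruelle groupoid equipped with a hyperbolic structure, and the limit in Step 3 of our proof is a form of his construction. We assume no compatibility of the isomorphism with time or with metrics, and we obtain a homeomorphism of the suspensions. Nekrashevych also proved a rigidity theorem for the groupoids of expanding self-coverings (\cite{n2}). Barbot showed that a transitive Anosov flow on a $3$-manifold is determined by a weak foliation (\cite{ba}). Matsumoto studied Ruelle groupoids whose unit space is the whole Smale space, where a homeomorphism of the spaces is part of the data (\cite{ma}).

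The Borel analogue of theorem \ref{dye} follows from \cite{djk}. A topological precedent is the almost equivalence of suspensions of hyperbolic automorphisms of the $2$-torus with positive eigenvalues, due to Minakawa and to Dehornoy and Shannon (\cite{ds}). Our proof follows the pattern of Franks' reduction of matrices by elementary moves (\cite{fr}). Here the moves must respect the order of the line, and we use an additional move which bends a branch at periodic points.

In section 2 we recall Ruelle groupoids and estimate their cocycles. In section 3 we prove the flow equivalence theorem. In section 4 we reduce systems of interval maps to two normal forms, and in section 5 we apply this to solenoids.

\section{Smale spaces and Ruelle groupoids}

\subsection*{Smale spaces $($\cite{pu1,pu2}$)$}
Let $(X,\varphi)$ be a Smale space with bracket $[\,,\,]$ and expansion constant $\lambda>1$. We write $x\sim_s y$ for stable equivalence. Fix $\epsilon>0$ so small that two points whose forward orbits stay within $\epsilon$ lie in one local stable set. For $x\sim_s y$, let $\sigma(x,y)$ be the least $k\ge0$ such that $d(\varphi^jx,\varphi^jy)\le\epsilon$ for all $j\ge k$. Then
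\begin{equation}\label{contract}
d(\varphi^jx,\varphi^jy)\le\lambda^{\sigma(x,y)-j}\epsilon
\qquad\text{for } j\ge\sigma(x,y).
\end{equation}

\begin{standing}
All Smale spaces are infinite and irreducible.
\end{standing}

Let $p$ be a periodic point, and let $T=X^u(p)$ be its unstable class with the inductive limit topology. We use two standard facts.
\begin{itemize}
\item[(F1)] $T$ is locally compact and second countable, and has no isolated point. If $z\in X$ and $U\subset T$ is open and nonempty, then some $\varphi^n z$ is stably equivalent to a point of $U$.
\item[(F2)] For every $\delta>0$ there is $C$ such that each orbit segment of length $n$ is $\delta$-shadowed by a point which is fixed by $\varphi^m$ for some $m\in[n,n+C]$.
\end{itemize}

The suspension of $(X,\varphi)$ is denoted by $\Sigma X$, its flow by $\varphi^t$, and its height function by $\theta\colon\Sigma X\to\R/\Z$. Thus $X=\theta^{-1}(0)$. A {\bf flow equivalence} is a homeomorphism of suspensions which takes oriented orbits to oriented orbits.

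\subsection*{Ruelle groupoids $($\cite{pusp}$)$}
The {\bf Ruelle groupoid} on $T$ is
$$
G(p)=\{(x,n,y)\in T\times\Z\times T\mid \varphi^nx\sim_s y\}.
$$
We regard $(x,n,y)$ as an arrow from $x$ to $y$ of {\it degree} $c(x,n,y)=n$, and we compose arrows from right to left. The {\bf holonomy} of this arrow is the local homeomorphism
\begin{equation}\label{hol}
x'\mapsto\varphi^{-k}\left[\varphi^{n+k}x',\varphi^ky\right]
\qquad(k\text{ large})
\end{equation}
defined near $x$. The graphs of holonomies give $G(p)$ a Hausdorff \'etale topology. For an open set $U\subset T$, a subset of $G(p)|_U$ is relatively compact precisely when its end points lie in a compact subset of $U$ and both $|n|$ and $\sigma(\varphi^nx,y)$ are bounded on it. The {\bf Ruelle relation} $E(p)$ is the image of $G(p)$ in $T\times T$.

The isotropy group at $x$ is trivial unless $x$ is stably equivalent to a periodic point. In that case it is generated by $(x,m,x)$, where $m$ is the least period of that point. An isotropy arrow of positive degree has repelling holonomy, and one of negative degree has attracting holonomy. By (F1) no holonomy is both. Only countably many points have nontrivial isotropy, so $G(p)$ is topologically principal and is the groupoid of germs of its holonomies.

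The reduced $C^*$-algebra $R_s(p)$ of $G(p)$ is strongly Morita equivalent to the stable Ruelle algebra of $(X,\varphi)$, and $C_0(T)$ is a Cartan subalgebra of it.

\begin{theorem}[\cite{re}]\label{renault}
Two second countable, locally compact, Hausdorff, topologically principal \'etale groupoids are isomorphic if and only if there is an isomorphism of their reduced $C^*$-algebras which matches the algebras of $C_0$-functions on the unit spaces.
\end{theorem}

\subsection*{Charts}
Fix a nonempty open set $U\subset T$. By (F1), formula \eqref{hol} and compactness, there are a finite open cover $\{O_i\}$ of $X$, integers $n_i$, and continuous maps $\pi_i$ from $O_i$ into a compact subset of $U$ such that $\varphi^{n_i}z\sim_s\pi_iz$ and $\sigma(\varphi^{n_i}z,\pi_iz)$ is bounded. We call these data {\it charts}. For $z\in O_i$ with $\varphi^mz\in O_j$, put
$$
a_{ij}(z,m)=\left(\pi_iz,\;m+n_j-n_i,\;\pi_j\varphi^mz\right)\in G(p)|_U .
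$$
This arrow depends continuously on $z$, and
$$
a_{jl}(\varphi^mz,m')\,a_{ij}(z,m)=a_{il}(z,m+m').
$$
The arrows with $|m|\le1$ form a relatively compact set.

\begin{lemma}\label{short}
Suppose that $c'\colon G(p)|_U\to\Z$ is a continuous cocycle and that $\mathcal C\subset G(p)|_U$ is relatively compact. Then there is a constant $C$ with the following property. If $a_1,\dots,a_n\in\mathcal C$ are composable, $S_0=0$, $S_k=c(a_k\cdots a_1)$ and $S^*=\max_{0\le k\le n}S_k$, then
$$
|c'(a_n\cdots a_1)|\le C\,(2S^*-S_n+\log n+1).
$$
\end{lemma}

\begin{proof}
Let $a_k$ go from $x_{k-1}$ to $x_k$, and put $y_k=\varphi^{-S_k}x_k$. There is $k_0$, depending only on $\mathcal C$, such that $\sigma(\varphi^{S_k}y_{k-1},\varphi^{S_k}y_k)\le k_0$. Put $N=S^*+k_0+\lceil\log_\lambda n\rceil$. By \eqref{contract}, $d(\varphi^jy_{k-1},\varphi^jy_k)\le\epsilon/n$ for all $j\ge N$. Hence $\sigma(\varphi^Nx_0,\varphi^{N-S_n}x_n)=0$.

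Use charts to project the points
$$
x_0,\ \varphi x_0,\ \dots,\ \varphi^Nx_0,\quad
\varphi^{N-S_n}x_n,\ \dots,\ \varphi x_n,\ x_n
$$
into $U$. Consecutive projections are joined by arrows $a_{ij}(\cdot,\pm1)$, except in the middle, where they are joined by an arrow of degree $n_j-n_i$. The points $x_0$ and $x_n$ are joined to their own projections by arrows whose degrees are the integers of the charts used. All these arrows lie in a relatively compact set depending only on $\mathcal C$. Their product from $x_0$ to $x_n$ has degree $S_n$, so it equals $a_n\cdots a_1$. It has $2N-S_n+3$ factors, and $c'$ is uniformly bounded on them.
\end{proof}

\section{Ruelle algebras and flow equivalence}

\begin{theorem}\label{rigid}
For Smale spaces $(X_1,\varphi_1)$ and $(X_2,\varphi_2)$ the following are equivalent.
\begin{itemize}
\item[(1)] They are flow equivalent.
\item[(2)] $G(p_1)\cong G(p_2)$ for some periodic points $p_1\in X_1$ and $p_2\in X_2$.
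\item[(3)] For some periodic points $p_1$ and $p_2$ there is a $*$-isomorphism $R_s(p_1)\to R_s(p_2)$ taking $C_0(X_1^u(p_1))$ onto $C_0(X_2^u(p_2))$.
\item[(4)] $G(p_1)|_{U_1}\cong G(p_2)|_{U_2}$ for some periodic points $p_1$ and $p_2$ and some nonempty open sets $U_1$ and $U_2$.
\end{itemize}
\end{theorem}

Theorem \ref{renault} shows that (2) and (3) are equivalent, and (2) implies (4). Two implications remain.

\begin{proof}[Proof that $(1)$ implies $(2)$]
Let $h$ be a flow equivalence. Call a map from an open subset of $X_1$ to $X_2$ a {\it local form} of $h$ if it is given by $k(x)=\varphi_2^{\tau(x)}h(x)$ with $\tau$ continuous. Local forms exist near every point. They are local homeomorphisms, and their local inverses are local forms of $h^{-1}$. Two germs of local forms at the same point differ by an integer power of $\varphi_2$. If $k$ is a local form, then so are $k\circ\varphi_1^{\pm1}$.

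Local forms preserve sufficiently small local stable sets. Indeed, let $y$ lie in such a set of $x$, and write
$$
h(\varphi_1^tx)=\varphi_2^{\alpha(t)}k(x),\qquad
h(\varphi_1^ty)=\varphi_2^{\beta(t)}k(y),
$$
where $\alpha$ and $\beta$ are continuous, tend to $\infty$, and start at $-\tau(x)$ and $-\tau(y)$. By uniform continuity of $h$, the two displayed points are close for all $t\ge0$. Applying $\theta$ shows that $\alpha-\beta$ stays near $\Z$, and hence near $0$. So the forward $\varphi_2$-orbits of $k(x)$ and $k(y)$ stay close. The same argument applies to local unstable sets. Therefore $k$ preserves brackets of nearby points.

Take a point $p_1$ of least period $m_1$ and a local form $k$ at $p_1$. Let $m_2$ be the least period of $p_2=k(p_1)$. Then $k\varphi_1^{m_1}=\varphi_2^{m_2}k$ near $p_1$, so
$$
H(x)=\varphi_2^{jm_2}\,k\,\varphi_1^{-jm_1}(x)\qquad(j\text{ large})
$$
defines a homeomorphism $X_1^u(p_1)\to X_2^u(p_2)$. It is locally the restriction of a local form.

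In \eqref{hol} we may take the exponent so large that the bracket is formed inside the domain of one bracket-preserving local form. It follows that $H$ conjugates each holonomy germ to a composition of a power of $\varphi_2$, a bracket map and another power of $\varphi_2$. This is a holonomy germ. The same is true for $H^{-1}$, so $G(p_1)\cong G(p_2)$.
\end{proof}

\begin{proof}[Proof that $(4)$ implies $(1)$]
Identify the two restrictions with one groupoid on a space $U$. It carries two continuous degree cocycles $c_1$ and $c_2$, and an arrow is determined by its end points together with either degree. Choose charts $(O_i,\pi_i,n_i)$ for $X_1$, with arrows $a_{ij}(z,m)$.

\smallskip\noindent{\it Step 1: the time change.}
Let $\{\chi_j\}$ be a partition of unity subordinate to $\{O_j\}$. For $z\in O_i$ with $\varphi_1z\in O_j$, put
$$
u_i(z)=\sum_l\chi_l(z)\,c_2(a_{il}(z,0)),\qquad
\rho(z)=c_2(a_{ij}(z,1))+u_j(\varphi_1z)-u_i(z).
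$$
Since $u_i(z)=c_2(a_{ii'}(z,0))+u_{i'}(z)$, the number $\rho(z)$ does not depend on $i$ and $j$. So $\rho$ is a continuous function on $X_1$. Its sums $\rho_n=\sum_{k=0}^{n-1}\rho\circ\varphi_1^k$ satisfy
\begin{equation}\label{rho}
\rho_n(z)=c_2(a_{ij}(z,n))+u_j(\varphi_1^nz)-u_i(z)
\qquad(z\in O_i,\ \varphi_1^nz\in O_j),
\end{equation}
and the functions $u_i$ are bounded.

\smallskip\noindent{\it Step 2: there are $\delta>0$ and $C_0$ such that $\rho_n\ge\delta n-C_0$ for all $n$.}
If $\varphi_1^nz=z$ and $n>0$, then $a_{ii}(z,n)$ is an isotropy arrow with $c_1=n$. Its holonomy is repelling, so $\rho_n(z)=c_2(a_{ii}(z,n))>0$. By (F2) and uniform continuity of $\rho$, for each $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{drop}
\rho_n\ge-\eta n-C_\eta\qquad\text{for all }n\ge 0.
\end{equation}
Write $a_{ij}(z,n)$ as a product of $n$ arrows of the form $a_{ll'}(\cdot,1)$, and apply lemma \ref{short} to $X_2$ with $c'=c_1$. The left side of the estimate is $n+O(1)$. By \eqref{rho} and \eqref{drop}, $S_n=\rho_n(z)+O(1)$ and $S^*-S_n\le\eta n+C_\eta+O(1)$. Thus
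$$
n\le C\left(\rho_n(z)+2\eta n+2C_\eta+\log n\right)+O(1),
$$
where $C$ does not depend on $\eta$. Taking $\eta=1/(4C)$ proves the claim.

\smallskip\noindent{\it Step 3: construction of the map.}
Let $z\in O_i$. For $m\ge0$ choose $j(m)$ with $\varphi_1^{-m}z\in O_{j(m)}$ and $j(0)=i$. Put
$$
x_m=\pi_{j(m)}\varphi_1^{-m}z,\qquad
s_m=-c_2\left(a_{i\,j(m)}(z,-m)\right),\qquad
y_m=\varphi_2^{s_m}x_m\in X_2 .
$$
By Step 2, $s_m\ge\delta m-O(1)$. In $X_2$ we have $\sigma(\varphi_2^{s_{m+1}-s_m}x_{m+1},x_m)\le k_0$ for a constant $k_0$. So \eqref{contract} gives
$$
d(\varphi_2^ly_{m+1},\varphi_2^ly_m)\le\lambda^{k_0-s_m-l}\epsilon
\qquad\text{whenever } l+s_m\ge k_0 .
$$
Therefore $y_m$ converges to a point $k_i(z)\in X_2$, uniformly in $z$ and in the choices. Moreover $k_i(z)\sim_s\pi_iz$ in $X_2$, with $\sigma(k_i(z),\pi_iz)$ bounded. Two sequences of choices can be interleaved, so the limit does not depend on them. Each $y_m$ is continuous in $z$ as long as $j(m)$ is kept fixed, so $k_i$ is continuous. The cocycle identity gives
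\begin{equation}\label{equiv}
k_j(\varphi_1^mz)=\varphi_2^{c_2(a_{ij}(z,m))}k_i(z).
\end{equation}

We now average, as in \cite{gr}. Choose $N$ with $\rho_N>0$, and put $b=\frac1N\sum_{n=0}^{N-1}\rho_n$. Then $\tilde\rho=\rho+b\circ\varphi_1-b$ equals $\rho_N/N$, which is positive. By \eqref{equiv}, the point
$$
h(z)=\varphi_2^{\,b(z)+u_i(z)}k_i(z)\in\Sigma X_2
$$
does not depend on $i$, and $h(\varphi_1z)=\varphi_2^{\tilde\rho(z)}h(z)$. Put $h(\varphi_1^tz)=\varphi_2^{t\tilde\rho(z)}h(z)$ for $0\le t\le1$. This is a continuous map $\Sigma X_1\to\Sigma X_2$ which takes each orbit onto an orbit and is strictly increasing in time.

\smallskip\noindent{\it Step 4: $h$ is bijective.}
Exchange the roles of $X_1$ and $X_2$, and mark the resulting objects with primes. Keep the notation of Step 3 and put $w=k_i(z)$. By \eqref{equiv}, $\varphi_2^{-s_m}w=k_{j(m)}(\varphi_1^{-m}z)$, and this point is stably equivalent to $x_m$ in $X_2$ with bounded $\sigma$. Choose a chart $O'_{l(m)}$ containing it, and put $x'_m=\pi'_{l(m)}\varphi_2^{-s_m}w$. The arrows $b_m$ from $x_m$ to $x'_m$ with $c_2(b_m)=n'_{l(m)}$ then form a relatively compact set. Comparing end points and $c_2$-degrees, we get
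$$
b_m\,a_{i\,j(m)}(z,-m)=a'_{l(0)\,l(m)}(w,-s_m)\,b_0 .
$$
Apply $c_1$ to this identity and use the definition of $k'$. The result is
$$
k'_{l(0)}(w)=\lim_{m\to\infty}
\varphi_1^{\,c_1(b_0)+n_i+m}\left(\varphi_1^{-c_1(b_m)-n_{j(m)}}x'_m\right).
$$
The point in parentheses is stably equivalent to $\varphi_1^{-m}z$ in $X_1$ with bounded $\sigma$. By \eqref{contract}, the limit is $\varphi_1^{c_1(b_0)+n_i}z$. By symmetry, $h$ and $h'$ induce mutually inverse maps on the sets of orbits.

Both maps take closed orbits to closed orbits. So $h$ takes each non-closed orbit to a non-closed orbit, and is injective on it. If $z$ has least period $n$, then $a_{ii}(z,n)$ generates the isotropy group at $\pi_iz$. Hence $\rho_n(z)=c_2(a_{ii}(z,n))$ is the least period of $k_i(z)$, and $h$ is injective on the closed orbit of $z$ as well. Thus $h$ is a continuous bijection of compact metric spaces, and so it is a flow equivalence.
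\end{proof}

Flow equivalence is unchanged when both maps are inverted. So the stable Ruelle algebra with its Cartan subalgebra also determines the unstable one, up to the choice of periodic point. For connected spaces it often determines the map itself.

\begin{corollary}\label{conj}
Suppose that $X_1$ and $X_2$ are connected and that $\varphi_1^*$ fixes no nonzero element of $\check H^1(X_1;\Z)$. Then the conditions of theorem \ref{rigid} hold if and only if $\varphi_1$ and $\varphi_2$ are topologically conjugate.
\end{corollary}

\begin{proof}
A conjugacy gives a flow equivalence. Conversely, let $h$ be a flow equivalence. By the Wang sequence, $\check H^1(\Sigma X_1;\Z)$ is generated by the height function $\theta_1$. The class of $\theta_2$ is primitive because $X_2$ is connected, and both classes are positive on closed orbits. Hence $\theta_2\circ h=\theta_1+b$ modulo $1$ for a continuous real function $b$. It follows that $h(\varphi_1^tz)=\varphi_2^{\,t+b(\varphi_1^tz)-b(z)}h(z)$. Therefore $z\mapsto\varphi_2^{-b(z)}h(z)$ intertwines the flows and preserves heights. It is bijective on orbits and preserves least periods, so it restricts to a conjugacy $X_1\to X_2$.
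\end{proof}

\section{Branch systems}

\subsection*{Definitions}
A {\bf branch system} $\sS$ consists of disjoint oriented compact intervals $I_a$, indexed by finitely many {\it letters} $a$, a subdivision of each $I_a$ into finitely many compact intervals $J_e$, and homeomorphisms $F_e\colon J_e\to I_{t(e)}$ called {\it branches}. If $J_e\subset I_a$, we regard $e$ as an edge from $a$ to $t(e)$ in a directed graph. The edge is {\it positive} or {\it negative} according as $F_e$ increases or decreases. The edges leaving $a$ are ordered along $I_a$, and their signs form the {\it sign word} of $a$. A {\it junction} is a point shared by two of the $J_e$. The {\it cylinder} of a path $e_1\cdots e_n$ is the interval on which $F_{e_n}\circ\dots\circ F_{e_1}$ is defined.

\begin{definition}
The system $\sS$ is {\bf admissible} if it has the following properties.
\begin{itemize}
\item[(A1)] Its graph is strongly connected.
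\item[(A2)] The cylinders along every infinite path shrink to a point.
\item[(A3)] The first and last edges of each letter are positive. The maps $\mathrm{first}$ and $\mathrm{last}$, which send a letter to the targets of these edges, each have exactly one cycle.
\end{itemize}
It has {\bf type $1$} if all edges are positive, and {\bf type $2$} if every sign word alternates.
\end{definition}

A {\it half-point} is a point of some $I_a$ together with a side of it in $I_a$. Each half-point belongs to exactly one $J_e$. So the branches define a map $F$ on half-points, and each half-point has an infinite path as its itinerary.

Let $D$ be a set of edges. Let $\Gamma_D$ be the groupoid of one-sided germs generated by the branches $F_e$ with $e\notin D$. A homeomorphism between two compact subintervals of letters is {\bf $D$-free} if all its one-sided germs belong to $\Gamma_D$. By compactness it has finitely many pieces, each of which is a composition of those branches and their inverses. When $D$ is empty we call it an {\bf $\sS$-map}. A path or its cylinder is $D$-free if the path has no edge in $D$. We say that $D$ is {\it removable} if any two letters, equal or not, are joined by a nonempty $D$-free path.

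\subsection*{Three lemmas}
The first lemma produces maps between intervals by following one holonomy until its graph crosses that of another.

\begin{lemma}\label{flex}
Suppose that $\sS$ is admissible, and that $D$ is removable and contains no first or last edge. Let $U$ and $V$ be subintervals of letters. Suppose that each of them begins and ends with the domain of a positive edge outside $D$. Then there is an increasing $D$-free map of $U$ onto $V$.
\end{lemma}

\begin{proof}
We first show that, for any letter $b$, the interior of any $D$-free cylinder contains the cylinder of a positive $D$-free path ending at $b$. By (A2) some letter has distinct first and last edges. Passing twice through that letter gives four $D$-free subcylinders with disjoint interiors, and one of them lies in the interior. Extend its path to $b$. If all edges outside $D$ are positive, we are done. Otherwise there is a negative $D$-free closed path, which can be used to correct the sign. For if there were none, there would be a function $s$ from letters to $\{\pm1\}$ such that every edge outside $D$ from $a$ to $a'$ has sign $s(a)s(a')$. By (A3) the function $s$ would be constant, and all those edges would be positive.

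Write $U=[u_0,u_1]$ and $V=[v_0,v_1]$. The inward half-points at $u_0$ and $v_0$ are sent to left ends of letters, and from there they follow first edges into the unique cycle of $\mathrm{first}$. So there is an increasing $D$-free map $g_0$ on a small interval $[u_0,u_0']$ with $g_0(u_0)=v_0$. Likewise there is such a map $g_1$ on a small interval $[u_1',u_1]$ with $g_1(u_1)=v_1$. The itineraries of the four inward half-points are $D$-free, so by (A2) each of them lies in arbitrarily small $D$-free cylinders.

By the first paragraph there is an increasing $D$-free map $l$ from $U$ into the interior of $V$, obtained by inverting the branches along a path. Shrink the domains of $g_0$ and $g_1$ until they are disjoint, the range of $g_0$ lies below $l(U)$, and the range of $g_1$ lies above $l(U)$. For $i=0,1$, the first paragraph also gives an increasing $D$-free map $k_i$ from an interval in the interior of the domain of $g_i$ onto $V$.

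By the intermediate value theorem, the graph of $k_0$ meets that of $g_0$ and later meets that of $l$. Similarly the graph of $k_1$ meets that of $l$ and later meets that of $g_1$. Follow $g_0$, $k_0$, $l$, $k_1$ and $g_1$ in turn, changing at these four points.
\end{proof}

\begin{lemma}\label{exchange}
Suppose that $\sS$ is admissible and that $D$ is removable. Let $\sS'$ be a branch system on the same intervals, obtained by replacing the branches in $D$ with new branches covering the same set. Suppose that for each half-point $\xi$ of that set, the germ of $F'\circ F^{-1}$ from $F\xi$ to $F'\xi$ belongs to $\Gamma_D$. Then $\sS'$ satisfies \textup{(A1)} and \textup{(A2)}, and the $\sS'$-maps are the $\sS$-maps.
\end{lemma}

\begin{proof}
The branches outside $D$ belong to both systems. This gives (A1), and it shows that both systems generate the same germs.

Let $\nu(\xi)\le\infty$ be the number of terms of the $\sS$-itinerary of $\xi$ which lie in $D$. This function is invariant under $\Gamma_D$, so $\nu(F'\xi)=\nu(F\xi)$. Thus a new branch lowers $\nu$ by one, and a retained branch preserves it. Consequently, if an $\sS'$-path contains $n$ new edges, then $\nu\ge n$ on its cylinder.

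Every nondegenerate interval contains an $\sS$-cylinder, and every letter contains a half-point with $\nu=0$. So every nondegenerate interval contains a half-point with $\nu<\infty$. Hence the cylinders along an $\sS'$-path with infinitely many new edges shrink to a point. Any other infinite $\sS'$-path is eventually an $\sS$-path, and its cylinders shrink by (A2) for $\sS$.
\end{proof}

\begin{lemma}\label{delete}
Suppose that $\sS$ is admissible and that the letter $b$ has no loop. Replace each branch $F_e$ with $t(e)=b$ by the branches $F_{e'}\circ F_e$, where $e'$ leaves $b$, and delete $I_b$. The new system is admissible and has at least as many junctions as $\sS$. It has type $r$ if $\sS$ does, and it has the same maps between subintervals of the remaining letters.
\end{lemma}

\begin{proof}
The new map on half-points is the first return map of $F$ to the remaining letters, and the return time is at most two. This gives (A1)--(A3), where the two cycles simply lose the letter $b$. Every germ generated by $F$ has the form $F^{-m}\circ F^n$. After increasing $m$ and $n$ by one if necessary, the middle half-point is not in $I_b$, so the return map generates the same germs on the remaining letters.

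An alternating sign word which begins and ends with $+$ can be substituted for a sign, multiplied by that sign, without destroying alternation. So the type is preserved. Finally, some edge enters $b$, so each junction of $I_b$ reappears at least once.
\end{proof}

\subsection*{Normal forms}

\begin{proposition}\label{normal}
Suppose that $\sS$ is admissible of type $r\in\{1,2\}$ and has at least six junctions. Then for some letter $a$ there is an admissible system of type $r$ on the single interval $I_a$ which has exactly $3r+1$ branches, and whose maps are the $\sS$-maps between subintervals of $I_a$.
\end{proposition}

\begin{proof}
Choose $a$ on the cycle of $\mathrm{first}$ and $a'$ on the cycle of $\mathrm{last}$, with $a=a'$ if the cycles meet.

\smallskip\noindent{\it Step 1: deleting the other letters.}
Let $b\ne a,a'$, and let $D$ be the set of loops at $b$. It is removable. It contains no first or last edge, since otherwise $\{b\}$ would be one of the two cycles. Lemma \ref{flex} gives an increasing $D$-free map $\psi\colon I_b\to I_a$. Replace $F_e$ by $\psi\circ F_e$ for each $e\in D$. Lemma \ref{exchange} applies, and the sign words and the first and last edges are unchanged. Now $b$ has no loop, and we delete it by lemma \ref{delete}. Repeating this leaves only $a$ and $a'$.

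\smallskip\noindent{\it Step 2: deleting $a'$.}
Suppose that $a\ne a'$. The two cycles are now $\{a\}$ and $\{a'\}$. So the first edge $e_0$ of $a'$ goes to $a$, the last edge $e_1$ of $a$ goes to $a'$, and each letter has at least two edges. The branch $F_{e_0}$ maps a proper initial part of $I_{a'}$ onto $I_a$, while $F_{e_1}^{-1}$ maps $I_{a'}$ onto a proper final part of $I_a$. Their graphs therefore meet. Following the first and then the second gives an increasing homeomorphism $\psi\colon I_{a'}\to I_a$.

Let $D$ be the set of loops at $a'$. It is removable, and $\psi$ is $D$-free. Replace $F_e$ by $\psi\circ F_e$ for each $e\in D$. Lemma \ref{exchange} applies. The map $\mathrm{last}$ now exchanges $a$ and $a'$, so (A3) still holds. Delete $a'$ by lemma \ref{delete}.

\smallskip\noindent{\it Step 3: reducing the number of branches.}
We now have one interval $I=I_a$ with branches $F_1,\dots,F_n$ on consecutive intervals $J_1,\dots,J_n$. The number of junctions has not decreased, so $n\ge7$. The signs have period $r$, and $n\equiv1\pmod r$. Suppose that $n>3r+1$, and let $D$ consist of the edges numbered $2r+1,\dots,3r+1$. Lemma \ref{flex} gives an increasing $D$-free map $\psi\colon I\to J_{r+1}\cup\dots\cup J_n$. Define
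$$
F'=F_i^{-1}\circ F_{2r+i}\ \text{ on } J_{2r+i}\quad(1\le i\le r),
\qquad
F'=\psi\circ F_{3r+1}\ \text{ on } J_{3r+1}.
$$
This is an increasing homeomorphism of $J_{2r+1}\cup\dots\cup J_{3r+1}$ onto $I$. By lemma \ref{exchange} we may replace the branches in $D$ by the single branch $F'$. The new system is admissible of type $r$ and has $n-r$ branches. Repeat until $n=3r+1$.
\end{proof}

\begin{remark}\label{unique}
Two admissible one-letter systems with the same sign word are conjugate by an increasing homeomorphism. Indeed, their cylinders are ordered in the same way, and the end points of cylinders are dense by (A2).
\end{remark}

\section{Orbit equivalence of one-dimensional solenoids}

\subsection*{One-dimensional generalized solenoids $($\cite{w1,w2,yi}$)$}
Let $X$ be a finite connected graph, and let $f\colon X\to X$ satisfy Williams' axioms as listed in \cite[\S2]{yi}. The inverse limit $(\overline X,\overline f)$ is a {\bf $1$-solenoid}. It is a mixing Smale space. It is {\bf orientable} if the edges of $X$ can be directed so that $f$ preserves directions. Let $\pi\colon\overline X\to X$ be the zeroth coordinate. We use the following standard consequences of the axioms.
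\begin{itemize}
\item[(W1)] The unstable classes, called {\it leaves}, are lines. The map $\pi$ is locally injective on them, and $\overline f$ expands length along them exponentially. Every arc of $X$ is mapped onto $X$ by a power of $f$.
\item[(W2)] If a path in $X$ is traced by a compact arc of one leaf, then it is traced inside every sufficiently long arc of every leaf.
\item[(W3)] If $\pi x=\pi y$, then $x\sim_s y$. There is $K$ such that $\sigma(x,y)=0$ implies $f^K\pi x=f^K\pi y$.
\end{itemize}

Fix a periodic point $p$, and let $T$ be its leaf. By (W3), the holonomy $g$ of an arrow $(x,n,y)$ satisfies
\begin{equation}\label{graph}
f^k\circ\pi\circ g=f^{k+n}\circ\pi
\end{equation}
near $x$ for large $k$. Conversely, suppose that a one-sided germ $g$ at $x$ satisfies \eqref{graph}. Then $(x,n,gx)$ is an arrow, and $g$ is a restriction of its holonomy because $f^k\circ\pi$ is locally injective on $T$.

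A {\bf piecewise holonomy} is a homeomorphism between compact intervals of $T$ which consists of finitely many restrictions of holonomies. Two points are related by $E(p)$ if and only if some piecewise holonomy takes one to the other.

\begin{lemma}\label{model}
Let $r=1$ if $(\overline X,\overline f)$ is orientable, and let $r=2$ otherwise. There are an admissible system $\sS$ of type $r$ with at least six junctions, and a tiling of $T$ by copies of its letters, with the following properties.
\begin{itemize}
\item[(1)] Every letter occurs. Adjacent tiles have the same orientation if $r=1$, and opposite orientations if $r=2$.
\item[(2)] A homeomorphism between subintervals of tiles is a piecewise holonomy if and only if it is an $\sS$-map.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a periodic orbit $P$ of $f$ which contains no vertex. If $r=2$, choose it so that its return map reverses orientation. This is possible because the strongly connected transition graph of the edges of $X$ then has a negative cycle, and the fixed point of the corresponding decreasing map lies in the interior of an edge.

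Put $Z=f^{-N}(P)$. This finite set contains no vertex, and $f(Z)\subset Z$. By (W1) there is $w\in f^{-1}(P)\setminus P$, and the preimages of any point become dense. Since $f^{-N}(w)\subset f^{-1}(Z)\setminus Z$, we can choose $N$ so that $f^{-1}(Z)\setminus Z$ has at least six points, $Z$ meets every edge, and each point of $P$ has points of $Z$ on both sides of it in its edge.

The set $\pi^{-1}(Z)$ cuts every leaf into compact tiles. Up to reversal they trace finitely many paths in $X$, and we take these paths as letters. If $r=1$ we orient them by the directions of the edges, and otherwise arbitrarily. The map $\overline f$ takes each tile onto a union of tiles in a way which depends only on its letter. This defines a branch system with at least six junctions. It satisfies (A1) and (A2), and every letter occurs in $T$, by (W1) and (W2).

A germ generated by the branches satisfies an equation of the form \eqref{graph}, so it is a one-sided holonomy germ. Conversely, let $g$ be a holonomy near $x$. For large $k$ the two sides of \eqref{graph} trace the same path, and this path extends a long way on both sides of the image of $x$. So the tiles at $\overline f^{\,k+n}x$ and at $\overline f^{\,k}gx$ correspond, and $F^k\circ g=F^{k+n}$ on each side of $x$. This proves (2).

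Each end of a letter is eventually mapped to an end lying over $P$, and exactly two ends lie over each point of $P$. If $r=1$, these form one cycle of left ends and one cycle of right ends. All edges are positive, so the lemma is proved in this case.

If $r=2$, the ends over $P$ form a single cycle. The graph of the system then has a negative simple cycle. Otherwise the letters could be reoriented to make all edges positive, and left and right ends would lead to different cycles. Choose one edge $e_a$ leaving each letter $a$, including the edges of this negative cycle, so that following the chosen edges always leads to it. Let $z_a\in I_a$ be the point determined by the resulting infinite path. Then $F_{e_a}z_a=z_{t(e_a)}$. On the cycle, $z_a$ is fixed by a decreasing map onto $I_a$. So every $z_a$ is an interior point, and the half-points at the $z_a$ have just one cycle under $F$.

Cut each $I_a$, and each corresponding tile, at $z_a$. Take the halves as new letters, and orient each of them towards $z_a$. The left ends are now the old ends, and the right ends are the half-points at the $z_a$. So (A3) holds. Orientations alternate along each leaf, so the sign words alternate. Properties (A1), (A2) and (2) are unaffected, and no junction is lost.
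\end{proof}

\subsection*{The classification}

\begin{theorem}\label{dye}
Suppose that $(\overline X_1,\overline f_1)$ and $(\overline X_2,\overline f_2)$ are $1$-solenoids, and that $T_1$ and $T_2$ are the leaves of any periodic points $p_1$ and $p_2$. The following are equivalent.
\begin{itemize}
\item[(1)] Both solenoids are orientable, or both are non-orientable.
\item[(2)] There is a homeomorphism $H\colon T_1\to T_2$ which conjugates the set of piecewise holonomies of $T_1$ onto that of $T_2$.
\item[(3)] There is a homeomorphism $H\colon T_1\to T_2$ with $(H\times H)(E(p_1))=E(p_2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1). Lemma \ref{model} gives systems $\sS_1$ and $\sS_2$ of the same type. By proposition \ref{normal} and remark \ref{unique}, there are letters $a_1$ and $a_2$ and an increasing homeomorphism $\kappa\colon I_{a_1}\to I_{a_2}$ which conjugates the $\sS_1$-maps within $I_{a_1}$ onto the $\sS_2$-maps within $I_{a_2}$.

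Number the tiles of $T_1$ and $T_2$ consecutively by $\Z$ so that the two patterns of orientations agree. Lemma \ref{flex} with $D=\emptyset$ gives an $\sS_i$-map $\psi_{i,j}$ from the $j$th tile of $T_i$ onto $I_{a_i}$ which preserves the orientations of the letters. Define
$$
H=\psi_{2,j}^{-1}\circ\kappa\circ\psi_{1,j}
\qquad\text{on the $j$th tile of } T_1 .
$$
These maps fit together to form a homeomorphism $T_1\to T_2$. A piecewise holonomy can be cut into finitely many pieces, each going from a part of one tile to a part of another. By lemma \ref{model}(2), both $H$ and $H^{-1}$ conjugate such pieces to piecewise holonomies. This proves (2), and (2) implies (3).

Assume (3), and suppose that the first solenoid is non-orientable. Its branch system has a negative edge, so $T_1$ has a decreasing holonomy $g$. The graph of the decreasing map $HgH^{-1}$ lies in $E(p_2)$, which is a countable union of graphs of holonomies over compact intervals. By Baire's theorem, $HgH^{-1}$ agrees with one holonomy on some interval. On an orientable solenoid all holonomies are increasing, by \eqref{graph}. So the second solenoid is non-orientable too, and (1) follows by symmetry.
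\end{proof}

\begin{examples}
(1). Let $f(z)=z^n$ on the circle, with $n\ge2$. The leaf of the fixed point $(1,1,\dots)$ is $\R$. By \eqref{graph}, the holonomies are the restrictions of the elements of
$$
B_n=\{x\mapsto n^kx+v\mid k\in\Z,\ v\in\Z[1/n]\}.
$$
So the orbit relations of the groups $B_n$ on $\R$ are all homeomorphic, and the Ruelle relation of every orientable $1$-solenoid is homeomorphic to that of $B_2$. By theorem \ref{dye}(2), the groups of compactly supported homeomorphisms of $\R$ which are piecewise in $B_n$, with finitely many arbitrary break points, are conjugate for all $n$. The Ruelle algebras are pairwise non-isomorphic, since their $K_0$-groups are $\Z\oplus\Z_{n-1}$ (\cite[\S4]{yi}).

(2). The solenoids of $z\mapsto z^2$ and of $a\mapsto aab$, $b\mapsto ab$ both have $K_0=K_1=\Z$, so their Ruelle algebras are isomorphic (\cite[\S4]{yi}). Their Ruelle relations are homeomorphic by theorem \ref{dye}. However, their entropies differ, and the first map acts on $\check H^1=\Z[1/2]$ by doubling. By corollary \ref{conj}, no isomorphism of the algebras matches the Cartan subalgebras.
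\end{examples}

\begin{remark}
Theorem \ref{dye} does not extend to higher dimensions. For multiplication by $n$ on the $d$-torus, the Ruelle relation is the orbit relation of $\Z[1/n]^d\rtimes\Z$ on $\R^d$. A nontrivial element of this group fixes at most one point. Fisher and Whyte proved that an orbit equivalence between actions of countable groups on manifolds is equivariant when the fixed sets lie in submanifolds of codimension two (\cite{fw}). The groups for $n=2$ and $n=3$ have different abelianizations, so their relations are not homeomorphic when $d\ge2$.
\end{remark}

The proof of theorem \ref{dye} uses the fact that the branches of a Markov map generate the whole Ruelle relation. It therefore leaves the following case open.

\begin{question}
Does theorem \ref{dye}, with conditions (1) and (3), hold for all Smale spaces whose unstable classes are lines, including the codimension-one automorphisms of tori of dimension at least three?
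\end{question}

\end{document}
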